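# Coupling dependence of the semiclassical string spectrum in Witten's model of large $N_c$ QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pons, Russo and Talavera found in a series of examples that the energy of a stable classical string in Witten's QCD$_4$ model, in units of the string tension, never increases with the 't Hooft coupling $\lambda$. They asked whether this holds for the whole spectrum. We derive an exact sum rule for the $\lambda$ derivative of the energy of an arbitrary closed string. It proves their rule, with no ansatz or stability assumption, for all strings that are not stretched along $S^4$. We also prove the rule for the lightest string carrying at least any prescribed charges. For rigidly rotating strings, outside one specified class, we show that a violation forces an instability, and we give a sharp lower bound on its growth rate. For the spectrum as a whole the answer is negative: a string pulsating on $S^4$ violates the rule at every coupling, and is linearly stable for all $\lambda$ outside a set of finite measure.

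## 1. Introduction

Witten's model [1] describes large $N_c$ Yang–Mills theory by D4 branes on a circle with supersymmetry breaking boundary conditions. Besides glueballs, it contains Kaluza–Klein states charged under the rotations of this circle and of a four-sphere. In the supergravity approximation the two kinds of states have comparable masses [2]. One would like to know how the levels move when the coupling is lowered.

For large quantum numbers this can be studied with classical strings [3]. Pons, Russo and Talavera [4] did so for several families of solutions, some of which had appeared in [5]. They considered the sign of

$$
D\equiv\lambda\,{\partial\over\partial\lambda}\ln{E\over\sqrt{T}}\ ,\tag{1.1}
$$

where $T$ is the Yang–Mills string tension and the quantum numbers are held fixed. They found $D\le0$ in every example that they identified as stable. In three families an instability seemed to set in just where $D$ changes sign. The origin of this coincidence and the generality of the rule were left open.

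Other work on this background includes strings pulsating in the radial direction [6], one-loop corrections [7], and the non-integrability of the classical motion [8]. The stability of strings on spheres is known for particular circular [9], pulsating [10] and elliptic [11] solutions. We are not aware of a general result on the sign of $D$.

In this paper we obtain four such results. A solution is called stable if none of its linearized modes grows exponentially.

*i)* One has $D\le0$ for every motion, periodic or not, of a string that is not stretched along $S^4$. The same holds for every motion in the region $u\ge 1.4\,u_0$, where $u_0$ is the position of the horizon (section 3).

*ii)* A rigidly rotating string with $D>0$ has a mode growing like $e^{\Gamma t}$, with
$$
\Gamma^2\ \ge\ 8u_0^2\,D\ .\tag{1.2}
$$
The bound is sharp. The only strings not covered are those which leave the horizon, rotate in all three internal planes, and also cross the equator of $S^4$ (section 4).

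*iii)* For the lightest string carrying at least any prescribed charges, $E/\sqrt T$ is a non-increasing function of $\lambda$ (section 5).

*iv)* There are stable strings with $D>0$ at arbitrarily large $\lambda$ (section 6).

The case of equality in (1.2) accounts for two of the coincidences of [4]. The third turns out to come from the trial perturbation used there. All statements are exact in the classical string theory, which describes the spectrum for $\lambda\gg1$ and large quantum numbers.

## 2. QCD$_{3+1}$ model: classical strings and their response to $\lambda$

We use the normalization of [4] and set $u_0=1$, so that $T=4\lambda/3$. The string frame metric is $2\pi\alpha' T\,g$, with

$$
g=u^3\big(-dt^2+d\ell^2\big),\qquad d\ell^2=d\vec x^{\,2}+ds^2+b^2d\theta^2+{dY^2\over4u^2}\ .\tag{2.1}
$$

Here $Y$ is a unit vector in $\mathbb R^5$, and

$$
h=1-u^{-6},\qquad b={\sqrt h\over3},\qquad ds={du\over u^2\sqrt h}\ .
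$$

The coordinate $z=se^{i\theta}$ is regular on the cigar. The horizon is at $s=0$, and $u=\infty$ is at a finite value $s_\infty$. Differentiating with respect to $s$ gives

$$
b_s=u^{-5},\qquad (u^3b)_s=u^4 .
$$

Thus $b$ is strictly concave and $u^3b$ is strictly convex, and both vanish at $s=0$. It follows that for $s>0$

$$
q\equiv{s\,u_s\over u}>0,\qquad \beta\equiv{s\,b_s\over b}<1,\qquad 3q+\beta>1 ,\tag{2.2}
$$

while $q=0$ and $\beta=1$ at $s=0$.

In the conformal gauge, with $\partial_\pm=\partial_\tau\pm\partial_\sigma$ and $X_\pm=\partial_\pm X$, the action is

$$
I={T\over2}\int d\tau d\sigma\ g(X_+,X_-)\ .
$$

We consider smooth solutions with $t_\pm>0$, which may have folds and cusps. By the Virasoro constraints, the spatial part of $X_\pm/t_\pm$ is a unit vector of the metric $d\ell^2$. We write it as $v\pm e$, so that

$$
v\cdot e=0,\qquad v^2+e^2=1 .
$$

The vector $v$ is the transverse velocity and $e$ is tangent to the string. Their orthonormal components carry the labels $x,s,\theta$, and $S$ for the sphere.

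On a slice of constant $t$, an element of string with energy $dE$ has momentum $v\,dE$ and extension $e\,dE/(Tu^3)$. Moreover $Tu^3t_+t_-\,d\tau d\sigma=dE\,dt$. The natural average over a time $\mathcal T$ is therefore

$$
\langle f\rangle={T\over E\mathcal T}\int_{0\le t\le\mathcal T}d\tau d\sigma\ u^3t_+t_-\,f\ ,\qquad\langle1\rangle=1 .\tag{2.3}
$$

In this notation $I=-E\mathcal T\langle e^2\rangle$.

We always work in the rest frame, with the center of energy at $\vec x=0$. The length of the string is at most $E/T$, so $|\vec x|\le E/2T$ at all times.

Consider a smooth family of solutions, each invariant under a time translation by $\mathcal T$ combined with rotations by angles $\Theta^a$. We call these periodic. Their quantum numbers are the angular momenta $Q_a$ and the Bohr–Sommerfeld integral

$$
2\pi N=I+E\mathcal T-Q_a\Theta^a ,
$$

which vanishes identically for rigid rotation. The action is proportional to $T$, so on shell $\delta I=I\,\delta T/T-E\,\delta\mathcal T+Q_a\delta\Theta^a$. At fixed $N$ and $Q_a$ this gives $T\,\partial E/\partial T=-I/\mathcal T$, that is

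$$
D=\langle e^2\rangle-{1\over2}=-{1\over2}\langle v^2-e^2\rangle\ .\tag{2.4}
$$

This is the classical Hellmann–Feynman relation, familiar in $AdS_5\times S^5$ [12]. For non-periodic motion, (2.4) is the response of the energy to a slow change of $\lambda$. In that case we take it as the definition of $D$, with $\mathcal T\to\infty$ along any sequence for which the average converges.

## 3. A sum rule for the semiclassical spectrum

In flat space the virial theorem gives $\langle v^2\rangle=1/2$ for every closed string [13], and hence $D=0$. We look for its analogue in the background (2.1).

### 3.1 The virial identity

Take the vector field $V=\vec x\cdot\partial_{\vec x}+s\,\partial_s$, and let $G(t)=\oint dE\ V\cdot v$. This quantity is bounded:

$$
|G|\le E\Big({E\over 2T}+s_\infty\Big).
$$

Varying the action along $V$ and using the equations of motion, one finds

$$
{G(\mathcal T)-G(0)\over E\mathcal T}=\Big\langle{(\mathcal L_Vg)(X_+,X_-)\over2u^3t_+t_-}\Big\rangle\ .
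$$

The Lie derivative of the metric is

$$
{\mathcal L_Vg\over2u^3}={3q\over2}\big(-dt^2+d\ell^2\big)+d\vec x^{\,2}+ds^2+\beta\,b^2d\theta^2-q\,{dY^2\over4u^2}\ .
$$

Evaluated on the vectors $(1,v\pm e)$, it gives $v^2-e^2-\mathcal W-\Sigma$, where

$$
\mathcal W=3q\,(e_x^2+e_s^2)+(3q+\beta-1)\,e_\theta^2+(1-\beta)\,v_\theta^2+q\,(v_S^2+2e_S^2)\ ,\tag{3.1}
$$

$$
\Sigma=v_S^2-e_S^2={U\over4u^2t_+t_-}\ ,\qquad U\equiv Y_+\cdot Y_-\ .\tag{3.2}
$$

The boundary term vanishes over a period, and is $O(1/\mathcal T)$ in general. Therefore every closed string satisfies

$$
-2D=\langle\mathcal W\rangle+\langle\Sigma\rangle\ .\tag{3.3}
$$

By (2.2), each term of $\mathcal W$ is non-negative. The only term in (3.3) that can make $D$ positive is $-e_S^2$, which measures the stretching of the string along the sphere.

*For a periodic string, $\langle\mathcal W\rangle=0$ if and only if the string lies on the horizon.* Indeed, $\mathcal W$ vanishes at $s=0$. Where $s>0$, the condition $\mathcal W=0$ forces $e=v_\theta=v_S=0$. Any time slice that meets the region $s>0$ is then a single point. When $s$ reaches its maximum, this point moves along $\mathbb R^3$ at the speed of light, which is impossible in the rest frame.

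### 3.2 Strings on $\mathbb R^3\times$ cigar

Suppose that at each instant the string sits at one point of $S^4$. Then $e_S=0$, and (3.3) gives $D\le0$. For periodic motion the inequality is strict, unless the string lies on the horizon and is at rest on $S^4$.

This covers arbitrary motions in $\mathbb R^3\times$ cigar, including unstable and chaotic ones. In particular it proves the monotonicity that was found numerically in [4] for the string spinning in the cigar.

As a check, take the circular string on $\mathbb R^3\times S^1$ of section 3.4 of [4]. With $y=u^6$ and winding number $n$, it has

$$
E\propto\lambda n\,(y+1)\sqrt{y-1}\ ,\qquad p_\theta\propto\lambda n\,(y-1)\sqrt y\ .
$$

Differentiation at fixed $p_\theta$ gives $-2D=(y-1)/(y+1)$. On the other hand, this solution has $e^2=1/(y+1)$ and $v_\theta^2-e_\theta^2=(y-1)/(y+1)$. Using $\beta(y-1)=3q$, one finds the same value for $\mathcal W$.

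### 3.3 Strings away from the horizon

The coefficient of $e_S^2$ in $\mathcal W+\Sigma$ is $2q-1$. From $ds=(1-9b^2)^{-5/6}db$ we get $s\ge b\,(1+{5\over2}b^2)$, and hence

$$
q=s\,u\sqrt h\ \ge\ {u\over3}\Big(h+{5\over18}h^2\Big)\ .
$$

The right hand side increases with $u$ and exceeds $1/2$ at $u=7/5$. Thus any string that stays in $u\ge1.4$ has $D\le0$, whatever its motion on $S^4$. This completes the proof of *i)*.

## 4. Rigidly rotating strings

We now consider the general rigid ansatz, of the type used in [14]:

$$
t=\kappa\tau+t_0(\sigma),\quad \vec x=e^{\tau\Omega_x}\vec x(\sigma),\quad z=e^{i\omega_0\tau}z(\sigma),\quad Y=e^{\tau\Omega}\,Y(\sigma)\ ,\tag{4.1}
$$

$$
(\tau,\sigma)\sim(\tau+2\pi w,\ \sigma+2\pi),\qquad|w|<1 .
$$

The matrix $\Omega_x$ generates a rotation of $\mathbb R^3$. The matrix $\Omega$ rotates the planes 12 and 34 with frequencies $\omega_1$ and $\omega_2$, and the equator is $Y_5=0$. The condition $|w|<1$ says that the closed cycle of the worldsheet is spacelike. The rotating solutions of [4] all have $w=0$.

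The functions $u$, $U$ and $Y_5$ depend only on $\sigma$ and are $2\pi$ periodic. A bar will denote their average over $\sigma$.

We first note that *a string with $\omega_0=0$ lies on the horizon.* Where $s>0$, the radial equation reads

$$
s\,(u^3s')'=u^3t_+t_-\big[\,q\,(3e^2+v_S^2-e_S^2)-\beta\,(v_\theta^2-e_\theta^2)\big]\ .
$$

For $\omega_0=0$ one has $v_\theta^2-e_\theta^2=-b^2\theta'^2/(t_+t_-)$, so the right hand side is non-negative. If $s$ has a positive maximum, it must then be constant and the bracket must vanish. This again describes a point moving along $\mathbb R^3$ at the speed of light, which is excluded.

We call a solution *exceptional* if it leaves the horizon, has $\omega_1\omega_2\ne0$, and $Y_5$ changes sign. By the preceding remark it also has $\omega_0\neq0$. We shall prove (1.2) for all other solutions.

### 4.1 A scalar mode

The equation of motion on the sphere says that each component of $Y$ solves

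$$
\ddot\phi+L\phi=0\ ,\qquad L=-u^{-1}\partial_\sigma\, u\,\partial_\sigma+U(\sigma)\ .\tag{4.2}
$$

Let $\ell_0$ be the lowest periodic eigenvalue of $L$. A constant trial function gives $\ell_0\,\bar u\le\overline{uU}$.

The equation for $t$ makes $u^3t_0'$ constant, and closure of the string requires $\overline{t_0'}=-w\kappa$. Hence

$$
\overline{u^3t_+t_-}=\kappa^2C_3\ ,\qquad C_a\equiv\overline{u^a}\,\Big(1-{w^2\over\overline{u^a}\ \overline{u^{-a}}}\Big)\ .
$$

The product $\overline{u^a}\ \overline{u^{-a}}$ is the double average of $\cosh\big(a\ln[u(\sigma)/u(\sigma')]\big)$. It is at least 1 and is non-decreasing for $a>0$. Since $u\ge1$, it follows that $0<C_1\le C_3$.

The sum rule (3.3) now takes the form

$$
D=-{\overline{uU}\over8\kappa^2C_3}-{1\over2}\langle\mathcal W\rangle\ .\tag{4.3}
$$

In particular, $D>0$ implies $\ell_0<0$.

Assume $\ell_0<0$, and look for a solution $\phi=e^{\gamma\tau}\psi(\sigma)$ of (4.2). It is single valued on the worldsheet if

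$$
L\psi=-\gamma^2\psi\ ,\qquad\psi(\sigma+2\pi)=e^{-2\pi w\gamma}\,\psi(\sigma)\ .\tag{4.4}
$$

We use standard Floquet theory below the bottom of the spectrum [15]. For $\gamma\ge\sqrt{-\ell_0}$, the first equation has positive solutions with multipliers $e^{\pm2\pi\rho(\gamma)}$. The exponent $\rho$ is continuous, vanishes at $\gamma=\sqrt{-\ell_0}$, and satisfies $\rho/\gamma\to1$ as $\gamma\to\infty$.

Since $|w|<1$, the equation $\rho(\gamma)=|w|\gamma$ has a root $\gamma\ge\sqrt{-\ell_0}$. Thus (4.4) has a positive solution with $\gamma>0$. For the Lamé potentials of elliptic strings on $S^2$, this matching condition appears in [11].

For this $\gamma$ the solution is unique up to a factor. Indeed, the ratio of any other solution of (4.4) to $\psi$ is periodic. Its derivative is a constant divided by $u\psi^2$, so the constant must vanish.

To bound $\gamma$, set $r=\psi'/\psi$. This function is periodic, with $\bar r=-w\gamma$, and obeys

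$$
(ur)'+ur^2=u\,(U+\gamma^2)\ .
$$

Averaging and using the Cauchy–Schwarz inequality gives

$$
\overline{uU}+\gamma^2\bar u=\overline{ur^2}\ \ge\ {w^2\gamma^2\over\overline{u^{-1}}}\ ,
$$

that is, $-\overline{uU}\le\gamma^2C_1$. The growth rate in the time $t$ is $\Gamma=\gamma/\kappa$. Inserting this in (4.3), we obtain

$$
D\ \le\ {\Gamma^2\over8}\,{C_1\over C_3}-{1\over2}\langle\mathcal W\rangle\ \le\ {\Gamma^2\over8}\ .\tag{4.5}
$$

It remains to turn $\phi$ into a perturbation of the string with the same growth rate.

### 4.2 Strings on a great $S^3$

Suppose that $a\cdot Y\equiv0$ for some constant unit vector $a$. Then $\delta Y=\phi\,a$ is tangent to the sphere and normal to the worldsheet. It leaves $U$ and the Virasoro constraints unchanged to first order, and its linearized equation is (4.2). This is the required mode.

This case includes all solutions with $\omega_1\omega_2=0$. For them, three components of $Y$ solve the second order equation $L\psi=0$, and are therefore linearly dependent.

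### 4.3 Strings that span $S^4$

If there is no such vector, then $\omega_1\omega_2\neq0$ and $Y_5$ is a non-zero periodic solution of $LY_5=0$. Since $\ell_0<0$, it is orthogonal to the positive ground state of $L$ and must change sign. A non-exceptional string then lies on the horizon, where (4.2) becomes

$$
\phi_{+-}+U\phi=0\ .\tag{4.6}
$$

There is now no free direction in which the string could slide. We build the perturbation from two solutions of (4.6), by a squared-eigenfunction construction based on the potentials of the Moutard transformation [16].

For any solution $\phi$ of (4.6), the equations

$$
\partial_\pm M_\phi=\pm\big(\phi\,Y_\pm-\phi_\pm Y\big)\tag{4.7}
$$

for an $\mathbb R^5$ valued function $M_\phi$ are compatible. They imply

$$
\partial_+\partial_-M_\phi=\phi_-Y_+-\phi_+Y_-\ ,\qquad\partial_\pm(Y\cdot M_\phi)=Y_\pm\cdot M_\phi\mp\phi_\pm\ .\tag{4.8}
$$

Differentiating the last relation once more shows that $Y\cdot M_\phi$ also solves (4.6).

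Suppose that two solutions $\phi$ and $\chi$ satisfy $Y\cdot M_\phi=c\,\phi$ and $Y\cdot M_\chi=c\,\chi$, with the same constant $c$. Define

$$
\xi=\chi M_\phi-\phi M_\chi\ .
$$

From (4.8) we have $Y_\pm\cdot M_\phi=(c\pm1)\phi_\pm$, and likewise for $\chi$. Using (4.7) and (4.8), the terms symmetric under $\phi\leftrightarrow\chi$ cancel, and we are left with

$$
Y\cdot\xi=0,\qquad Y_\pm\cdot\xi_\pm=0,\qquad\xi_{+-}+U\xi=2\,(\chi_+\phi_--\chi_-\phi_+)\,Y\ .\tag{4.9}
$$

The second relation is the linearized Virasoro constraint. The third is the tangential part of the linearized equation of motion, whose normal part follows from $Y\cdot\xi=0$. So $\delta Y=\xi$, with all other fields unchanged, solves the linearized string equations.

For $\phi$ we take the growing solution of section 4.1. Since $Y''=(\Omega^2+U)Y$ and $\phi''=(\gamma^2+U)\phi$, a solution of (4.7) is

$$
M_\phi=(\Omega+\gamma)^{-1}\big(\phi Y'-\phi'Y\big)\ .
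$$

The function $Y\cdot M_\phi$ is single valued, solves (4.6), and depends on $\tau$ as $e^{\gamma\tau}$. By the uniqueness shown above, it equals $c\,\phi$ for some real $c$.

For $\chi$ we take $Y_5$. Let $\Omega^{-1}$ denote the inverse of $\Omega$ on the first four directions, extended by zero, and let $\hat e_5$ be the fifth basis vector. Then

$$
M_\chi=\Omega^{-1}\big(Y_5Y'-Y_5'Y\big)+c_1\hat e_5
$$

solves (4.7) for any constant $c_1$, and

$$
Y\cdot M_\chi=\big(Y\cdot\Omega^{-1}Y'+c_1\big)\,Y_5\ .
$$

The quantity $Y\cdot\Omega^{-1}Y'$ is constant, because its $\sigma$ derivative is $Y\cdot(\Omega+U\Omega^{-1})Y=0$. We can therefore choose $c_1$ so that the bracket equals $c$.

The resulting $\xi$ is single valued and $|\xi|\propto e^{\gamma\tau}$. It does not vanish identically: at a zero of $Y_5$ one has $Y_5'\ne0$, and the first four components of $\xi$ are $\phi\,Y_5'\,\Omega^{-1}Y\neq0$. It is not a gauge mode, since residual conformal transformations give bounded perturbations.

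Thus every non-exceptional string with $\ell_0<0$ is unstable. Together with (4.5), this proves *ii)*.

### 4.4 When the two thresholds coincide

Suppose that a non-exceptional string is stable and has $D=0$. Then $\ell_0\ge0$, so $\overline{uU}\ge0$, and both terms in (4.3) must vanish. The string lies on the horizon and the constant function is a ground state of $L$, which means $U\equiv0$.

Hence *stable non-exceptional strings have $D<0$ strictly, unless they lie on the horizon with $U\equiv0$.* At any other zero of $D$ the string is already unstable.

On the horizon with $U$ constant and negative, the solution of (4.4) is $\psi=e^{-w\gamma\sigma}$, and (4.5) becomes an equality:

$$
\Gamma^2=8D\ .
$$

This applies to the circular strings on the horizon in sections 3.3 *iii)* and 3.5 *ii)* of [4]. They have $U=\omega^2-n^2$, with $n$ the winding number on the sphere. For them $D$ is one eighth of the squared growth rate of the sliding mode, which explains why the two change sign together.

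The third example of [4] is the winding string

$$
Y_1+iY_2=\sin\vartheta\,e^{i\omega\tau},\qquad Y_5=\cos\vartheta,\qquad\vartheta'^2=4\kappa^2\big(1-\eta^2\sin^2\vartheta\big),
$$

with $\eta=\omega/2\kappa<1$. Here $D$ changes sign at $\eta\simeq0.909$, and a constant trial perturbation suggested in [4] that the instability ends at that point. However, $U=2\omega^2\sin^2\vartheta-4\kappa^2$ is not constant, and direct substitution gives

$$
L\vartheta'=(\omega^2-4\kappa^2)\,\vartheta'\ .
$$

The string is therefore unstable for every $\eta<1$, with $\Gamma=2\sqrt{1-\eta^2}$. This agrees with the instability of these solutions within $\mathbb R\times S^2$ found in [11].

## 5. The bottom of the spectrum

For the lightest states one can compare two finite values of the coupling directly, without assuming that a minimizing solution exists.

Initial data for a string in its rest frame consist of a closed Lipschitz curve $X(\sigma)$, so that kinks are allowed, and a bounded momentum density $P(\sigma)$. They satisfy $P\cdot X'=0$ and $\oint\vec P_x=0$. We write the momentum on the sphere as a vector $\Pi\perp Y$. The energy is

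$$
H=\oint d\sigma\,\sqrt{|P|^2+T^2u^6|X'|^2}\ ,\tag{5.1}
$$

where

$$
|P|^2=\vec P_x^{\,2}+P_s^2+{P_\theta^2\over b^2}+4u^2\Pi^2,\qquad
u^6|X'|^2=u^6(\vec x\,'^2+s'^2)+(u^3b)^2\theta'^2+{u^4\over4}Y'^2 .
$$

The charges are $Q=(S,p,J_1,J_2)$. Here $S$ is the magnitude of the spin and $p=|\oint P_\theta|$. The numbers $J_1\ge J_2\ge0$ are the two largest eigenvalues of $iJ$, with $J_{ab}=\oint(Y_a\Pi_b-Y_b\Pi_a)$.

Let $E_*(Q,\lambda)$ be the infimum of $H$ over all data whose four charges are at least $Q$. We shall show that, for $0<\mu<1$,

$$
E_*(Q,\lambda/\mu^2)\ \le\ \mu^{-1}E_*(Q,\lambda)\ ,\tag{5.2}
$$

which is statement *iii)*.

It is enough to map any data to new data, at the same tension, with $\tilde H\le\mu H$ and $\tilde Q\ge\mu^2Q$. Multiplying $\tilde P$ and $T$ by $\mu^{-2}$ then multiplies the energy and the charges by $\mu^{-2}$, and gives (5.2).

Choose axes so that the spin lies in the $x_1x_2$ plane and $J_{a5}=0$. In this plane and on the cigar, set

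$$
(\tilde x_{1,2},\ \tilde s,\ \tilde\theta)=(\mu x_{1,2},\ \mu s,\ \theta)\ ,\qquad(\tilde P_{1,2},\ \tilde P_s,\ \tilde P_\theta)=(\mu P_{1,2},\ \mu P_s,\ \mu^2P_\theta)\ .
$$

Monotonicity of $u$, concavity of $b$ and convexity of $u^3b$ give

$$
\tilde u\le u,\qquad\tilde b\ge\mu b,\qquad\tilde u^3\tilde b\le\mu\,u^3b\ .
$$

So each of the corresponding terms in $|P|^2$ and $u^6|X'|^2$ is at most $\mu^2$ times its old value. Their contribution to $P\cdot X'$ is multiplied by exactly $\mu^2$.

On the sphere, for $i=1,\dots,4$, set

$$
\tilde Y_i=\mu Y_i,\qquad\tilde Y_5=\sqrt{1-\mu^2+\mu^2Y_5^2}\ ,\qquad\tilde\Pi_i=\mu\Pi_i,\qquad\tilde\Pi_5=\mu f\,\Pi_5\ ,
$$

where $f=\mu Y_5/\tilde Y_5$ obeys $|f|<1$. Then $\tilde Y^2=1$, $\tilde\Pi\cdot\tilde Y=0$ and $\tilde Y_5'=\mu fY_5'$.

The extra factor $f$ would spoil the constraint $P\cdot X'=0$. We repair it by moving the missing part of the motion into a zigzag along $x_3$, in the spirit of Nash's corrugations. Introduce the two-component vectors

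$$
\mathbf a=\mu\Big(x_3'\,,\ {\sqrt{1-f^2}\over2\tilde u}\,Y_5'\Big),\qquad\mathbf p=\mu\Big(P_3\,,\ 2\tilde u\sqrt{1-f^2}\ \Pi_5\Big),
$$

and put

$$
\tilde x_3'=\epsilon(\sigma)\,|\mathbf a|\ ,\qquad\tilde P_3=\epsilon(\sigma)\,{\mathbf a\cdot\mathbf p\over|\mathbf a|}\ ,
$$

with $\tilde P_3=0$ where $\mathbf a=0$.

The Hobby–Rice theorem [17] states that, given two integrable functions on an interval, there is a step function $\epsilon=\pm1$ whose product with each of them has zero integral. We can therefore arrange $\oint\tilde x_3'=\oint\tilde P_3=0$. The new string is then closed and at rest.

By construction,

$$
\begin{aligned}
\tilde P_3\tilde x_3'+\tilde\Pi\cdot\tilde Y'&=\mu^2\big(P_3x_3'+\Pi\cdot Y'\big),\\
\tilde u^6\tilde x_3'^2+\tfrac14\tilde u^4\tilde Y'^2&=\mu^2\big(\tilde u^6x_3'^2+\tfrac14\tilde u^4Y'^2\big),\\
\tilde P_3^2+4\tilde u^2\tilde\Pi^2&\le\mu^2\big(P_3^2+4\tilde u^2\Pi^2\big).
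\end{aligned}
$$

Hence $\tilde P\cdot\tilde X'=0$ and $\tilde H\le\mu H$.

Finally, the spin in the $x_1x_2$ plane, the charge $p$, and the $4\times4$ block $J_{ij}$ are all multiplied by $\mu^2$. The magnitude of the new spin is at least this component. By Cauchy's interlacing theorem, the two largest eigenvalues of $i\tilde J$ are at least those of its $4\times4$ block. Thus $\tilde Q\ge\mu^2Q$, which proves (5.2).

## 6. Stable pulsating strings that violate the rule

Consider the circular string on the horizon which pulsates about a pole of $S^4$ [18,10]:

$$
t={k\tau\over2},\qquad Y_1+iY_2=k\,{\rm sn}\,\tau\ e^{i\sigma},\qquad Y_3=Y_4=0,\qquad Y_5={\rm dn}\,\tau\ .\tag{6.1}
$$

The elliptic functions have parameter $m=k^2<1$ and quarter period $\mathbb K(m)$. One has $Y_\pm^2=m$ and $U=m(1-2\,{\rm sn}^2\tau)$. All angular momenta vanish.

The energy and the oscillation number are

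$$
E=\pi Tk\ ,\qquad N=T\,F(m)\ ,\qquad F(m)=m\int_0^{\mathbb K}{\rm cn}^2\tau\,d\tau={1\over2}\int_0^m\mathbb K(m')\,dm'\ .
$$

At fixed $N$, the parameter $m$ decreases from 1 to 0 as $\lambda=3N/4F(m)$ runs from $3N/4$ to infinity. Since $\mathbb K$ is increasing, $F<m\mathbb K/2$. Therefore

$$
{E^2\over T}=\pi^2N\,{m\over F(m)}\ ,\qquad D={1\over2}-{F\over m\,\mathbb K}>0\ .\tag{6.2}
$$

The rule fails for every $\lambda$. We now examine all the fluctuations. The fields in (6.1) are smooth, also when the string shrinks to a point, so the linearized equations in the conformal gauge are regular.

### 6.1 Fluctuations on $\mathbb R^3\times S^4$

The fields $\delta t$ and $\delta\vec x$ are free and have no exponentially growing modes. The sphere was analyzed in [10], and we recall the argument in a form that avoids singular variables.

The components $\delta Y_3$ and $\delta Y_4$ obey (4.6). For modes proportional to $e^{in\sigma}$ this is the Lamé equation

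$$
\big(-\partial_\tau^2+2m\,{\rm sn}^2\tau\big)\phi=(n^2+m)\,\phi\ .
$$

Its allowed bands are $[m,1]$ and $[1+m,\infty)$. They contain $n^2+m$ for every integer $n$, so no solution grows exponentially.

For perturbations within the two-sphere, let $2\zeta$ be the oriented angle between $Y_+$ and $Y_-$. A growing mode has $\delta t=0$, so it preserves $Y_\pm^2=m$. The angle obeys the sine-Gordon equation [19]

$$
\zeta_{+-}+{m\over2}\sin2\zeta=0\ ,
$$

whose linearization is again (4.6). A growing mode must therefore have $\delta\zeta=0$. But $\zeta$ determines $Y$ up to a constant rotation, and such a rotation does not grow.

### 6.2 Fluctuations on the cigar

The remaining two directions are specific to the confining background, and they can be excited by parametric resonance. Near the horizon $u=1+{3\over2}|z|^2+\dots$, so $\delta z$ has mass squared ${9\over2}\dot t^2-{3\over8}U$. Its Fourier modes obey

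$$
\ddot z_n+R_n\,z_n=0\ ,\qquad R_n=n^2+{3m\over4}\big(1+{\rm sn}^2\tau\big)\ ,\tag{6.3}
$$

and $R_n$ has period $2\mathbb K$.

Lyapunov's criterion [15] states that a Hill equation with $R>0$ is stable if the period times the integral of $R$ over a period is at most 4. This disposes of $n=0$ for small $m$.

For $n\ge1$ and a real solution, define the Prüfer angle by $\tan\alpha=\sqrt{R_n}\,z_n/\dot z_n$. It obeys

$$
\dot\alpha=\sqrt{R_n}+{\dot R_n\over4R_n}\sin2\alpha\ .
$$

If the mode is unstable, there is a real Floquet solution. For this solution $\alpha$ advances by $j\pi$ in one period, with $j$ an integer. Hence

$$
|\Phi_n(m)-j\pi|\ \le\ {1\over2}\ln{\max R_n\over\min R_n}\ \le\ {3m\over8n^2}\ ,\tag{6.4}
$$

where

$$
\Phi_n(m)=\int_0^{2\mathbb K}\sqrt{R_n}\,d\tau=\int_0^\pi d\varphi\,\sqrt{n^2+{3\over4}m(1+\sin^2\varphi)\over1-m\sin^2\varphi}\ .
$$

For $m\le1/2$, the last expression gives

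$$
\Phi_n(0)=n\pi\ ,\qquad{d\Phi_n\over dm}\ge{n\pi\over4}\ ,\qquad\Phi_n\le n\pi\Big(1+{5m\over2}\Big)\ .
$$

Since $n\pi m/4>3m/8n^2$, the condition (6.4) can only hold for

$$
1\le j-n\le3nm\ .
$$

Now let $m$ range over a small interval $(0,m_1)$. Only modes with $n\ge1/(3m_1)$ can resonate, and for each of them there are at most $3nm_1$ values of $j$. For given $n$ and $j$, (6.4) confines $m$ to an interval of length at most $3m_1/(\pi n^3)$. The unstable values of $m$ therefore have measure at most

$$
{9m_1^2\over\pi}\sum_{n\ge1/(3m_1)}{1\over n^2}=O(m_1^3)\ .\tag{6.5}
$$

At fixed $N$ one has $|d\lambda/dm|=O(N/m^2)$. We apply (6.5) on the intervals $(m_1/2,m_1)$, $(m_1/4,m_1/2),\dots$ and sum. For $\Lambda\gg N$, the set of couplings $\lambda>\Lambda$ at which the string is unstable then has measure $O(N^2/\Lambda)$.

Thus, *for every $N$, the string (6.1) has $D>0$ at all couplings $\lambda>3N/4$, and it is stable at all of them outside a set of finite measure.* This proves *iv)*.

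## 7. Concluding remarks

The sum rule (3.3) separates the two effects that move the levels. The warping of the cigar always makes $E/\sqrt T$ grow as $\lambda$ is lowered, whether or not the state carries Kaluza–Klein charge. Stretching along $S^4$ is the only effect of the opposite sign.

For the rigidly rotating strings of section 4, stretching that is strong enough to reverse the sign of $D$ also makes the string unstable. A pulsating string escapes this, because the potential $U$ in (4.6) then depends on time, and a negative average no longer implies a growing mode. So the rule of [4] holds for the lightest states and for the broad classes in *i)* and *ii)*, but linear stability alone does not imply it.

The counterexample concerns the sign of the derivative, which is the form of the rule tested in [4]. The ratio $E/\sqrt T$ itself stays bounded, rising from $\pi\sqrt N$ to $2\sqrt{\pi N}$. The counterexample is also neutral, and we have not determined whether a stable string with Kaluza–Klein charge can have $D>0$. Nor have we proved (1.2) for the exceptional strings of section 4. They obey the sum rule, but the construction (4.7) is not available away from the horizon. Finally, these are classical results, and they do not by themselves establish decoupling at $\lambda\ll1$.
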